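\documentclass[a4paper]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\Proof}{\noindent{\bf Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Nn}{{\mathbb N}}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Ee}{{\mathbb E}}
\newcommand{\SR}{{\rm SR}}
\newcommand{\announce}[3]{\medskip\noindent{\bf #1 \ref{#2}}\ {\it #3}\medskip}
\newcommand{\step}[1]{\medskip\noindent{\it #1}\quad}

\title{Non-attacking rooks on a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The independence number $\alpha(m,n)$ of the simplicial rook graph $\SR(m,n)$
is the largest number of non-attacking rooks on a simplicial chessboard.
We find its asymptotic value in the whole range of the parameters.
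For $m \to \infty$ it is asymptotic to
$\binom{n+m-1}{n}/\max(m,\frac nm \log m)$, uniformly in $n$.
For fixed $m$ it is asymptotic to $c_m n^{m-2}$, where $c_m$ is the value
of a linear program. On the tetrahedron we obtain the exact answer:
for large $n$ the maximum is $\lfloor (n+2)^2/4 \rfloor$, except that it is
one less when $n \equiv 1,3 \pmod 8$.
We also decide for which $m,n$ the Hoffman bound is attained.
\end{abstract}

\section{Introduction}
Call a vector in $\Nn^m$ with coordinate sum $n$ a {\em point}.
A rook moves from a point to any point that differs from it in exactly
two coordinates, and these moves are the edges of the
{\em simplicial rook graph} $\SR(m,n)$. The number of points is
$v = v(m,n) = \binom{n+m-1}{m-1}$, and we put $v(m,n)=0$ for $n<0$.
A {\em line} in direction $\{j,k\}$ consists of the points with prescribed
coordinates outside the positions $j,k$. (Lines in different directions count
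as different, also when they have only one point.) Each direction has
$v(m-1,n)$ lines. A coclique is a set of points, called {\em rooks}, that
meets every line at most once. Let $\alpha(m,n)$ be the largest size of a
coclique.

Martin \& Wagner \cite{MW} asked for $\alpha(m,n)$, and their study of the
smallest eigenvalue was motivated by this question. The cases $m \le 2$ and
$n \le 2$ are trivial. On the triangle one has
$\alpha(3,n) = \lfloor (2n+3)/3 \rfloor$, see \cite{VGL,NL,BPS}.
Brouwer, Cioab\u{a}, Haemers \& Vermette \cite{BCHV} found $\alpha(m,3)$.
They also showed that no eigenvalue is smaller than $-n$. Since the valency
is $n(m-1)$, Hoffman's bound gives
\begin{equation}\label{hoffman}
\alpha(m,n) \le v/m \qquad (n \ge 1).
\end{equation}
Ahadi, Mollahajiaghaei \& Dehghan \cite{AMD} proved that
$\alpha(m,n) \ge v/p$ for primes $p \ge \max(m,n+1)$, and stated that
$\alpha(m,n) = (1-o(1))v/m$. Their argument gives this when $m \to \infty$
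and $n \le (1+o(1))m$. For fixed $m$ their two bounds differ by a factor of
order~$n$.

We determine the asymptotic value in all cases. Logarithms are natural.

\announce{Theorem}{uniform}{As $m \to \infty$, uniformly in $n \ge 1$,
$$\alpha(m,n) = \Bigl(1+O\Bigl(\frac1{\log m}\Bigr)\Bigr)\,
\frac{v}{\max\bigl(m,\ \frac nm \log (m \log m)\bigr)}.$$}

So for $m \to \infty$ the bound (\ref{hoffman}) is asymptotically sharp
precisely when $n \le (1+o(1))m^2/\log m$.

\announce{Theorem}{fixed}{For fixed $m \ge 3$ we have
$\alpha(m,n) = (c_m+o(1))n^{m-2}$, where $c_m$ is the value of the linear
program in Section \ref{fixedsec}.}

We have $c_3 = 2/3$ and $c_4 = 1/4$. For $m \ge 5$ we have no closed
formula, but $c_m$ can be computed to any prescribed accuracy.
Most of our work goes into the tetrahedron, where the answer is exact.

\announce{Theorem}{tetra}{For all sufficiently large $n$,
$$\alpha(4,n) = \begin{cases}
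\lfloor (n+2)^2/4 \rfloor - 1 & \text{if } n \equiv 1,3 \pmod 8,\\
\lfloor (n+2)^2/4 \rfloor & \text{otherwise.}
\end{cases}$$}

Some lower bound on $n$ is needed, since $\alpha(4,2)=2$ and
$\alpha(4,3)=4$. The proof is probabilistic, and we do not make the bound
explicit. Finally, we settle the case of equality in (\ref{hoffman}).

\announce{Proposition}{equality}{Let $m \ge 2$ and $n \ge 1$.
Then $\alpha(m,n) = v/m$ if and only if all prime factors of $m$ are larger
than $n$.}

\section{Boards of large dimension}
The lower bound below uses the colouring $\sum ix_i \bmod p$ of \cite{AMD},
which is the analogue of the Graham--Sloane colouring of the Johnson graph
\cite{GS}. We apply it with a prime that may be far smaller than $n$.

\begin{Theorem}\label{uniform}
Put $\lambda = \log(m\log m)$. As $m \to \infty$, uniformly in $n \ge 1$,
$$\alpha(m,n) = \bigl(1+O(1/\lambda)\bigr)\,\frac{v}{\max(m,\lambda n/m)}.$$
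\end{Theorem}
\Proof
The number $M = \max(m,\lambda(n+m)/(m-1))$ equals
$(1+O(1/\lambda))\max(m,\lambda n/m)$. By the prime number theorem with error
term there is a prime $p$ with $M \le p \le (1+O(1/\lambda))M$.
The fraction of points with $x_1 \ge p$ is $0$ if $p > n$, and otherwise is
$$\frac{v(m,n-p)}{v(m,n)} = \prod_{i=1}^{m-1}\Bigl(1-\frac{p}{n+i}\Bigr)
\le e^{-\lambda} = \frac1{m\log m}.$$
So at least $(1-1/\log m)v$ points have all coordinates smaller than $p$.
Give such a point the colour $\sum ix_i \bmod p$. The colours of two adjacent
points differ by $d(i-j)$, where $0<|d|<p$ and $0<|i-j|<p$. Hence the colour
classes are cocliques, and the largest one gives the lower bound.

For the upper bound we have (\ref{hoffman}), and since
$v(m-1,n) = v\,\frac{m-1}{n+m-1} \le vm/n$ it suffices to show that
\begin{equation}\label{fewlines}
\alpha(m,n) \le \bigl(1+O(1/\lambda)\bigr)\,v(m-1,n)/\lambda \qquad (n \ge 1).
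\end{equation}
Fixing the last coordinate gives
$\alpha(m,n) \le 1+\sum_{k=1}^n \alpha(m-1,k)$, while
$v(m-1,n) = \sum_{k=0}^n v(m-2,k) \ge m-1$. So (\ref{fewlines}) for $m-1$
implies (\ref{fewlines}) for $m$, and we may assume that $m$ is even.
If $\lambda(n+m-1) \le m(m-1)$, then (\ref{fewlines}) follows from
(\ref{hoffman}). Otherwise $\mu := n/m$ is at least $\lambda$ for large $m$,
and $v/\mu = (1+O(1/\lambda))v(m-1,n)$.

Let $S(x)$ be the largest of the $m/2$ sums $x_{2i-1}+x_{2i}$.
The points for which all these sums have given values can be partitioned into
lines of size $S+1$. Therefore
$$\alpha(m,n) \le v\,\Ee\,\frac1{S+1},$$
where the expectation is over a uniformly random point.
Put $Y = (S+2)/\mu$. Since $S \ge 2\mu$, we have $Y \ge 2$ and
$1/(S+1) = (1+O(1/\lambda))/(\mu Y)$. It remains to show that
$\Ee\, Y^{-1} \le \lambda^{-1}+O(\lambda^{-2})$.

For fixed $s$, the probability that $S \le s$ does not increase with $n$.
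(Raising coordinate $i$ of a uniform point with probability $(x_i+1)/(n+m)$
yields a uniform point with sum $n+1$.)
Let $E_1,\ldots,E_m$ be independent exponential variables with mean 1, and put
$X_i = \lfloor \mu E_i \rfloor$. The $X_i$ are geometric, so that $X$ is
uniform once its sum is given. For large $m$ this sum is at most $n$ with
probability at least $1/3$, by the central limit theorem for $\sum E_i$. Hence
$$\Pr(Y \le t) \le 3\Pr(E_{2i-1}+E_{2i} \le t \text{ for all } i)
= 3\bigl(1-(1+t)e^{-t}\bigr)^{m/2}.$$
For $t = \lambda-y$ with $0 \le y \le \lambda/2$ this is at most
$3\exp(-e^y/4)$. Split the integral
$\Ee\,Y^{-1} = \int_2^\infty \Pr(Y \le t)\,t^{-2}dt$ at $\lambda/2$ and
$\lambda$. We get
$$\Ee\,Y^{-1} \le \frac32 \exp(-e^{\lambda/2}/4)
+ \frac{12}{\lambda^2}\int_0^\infty \exp(-e^y/4)\,dy + \frac1\lambda,$$
as required.
\qed

\section{Equality in the Hoffman bound}

\begin{Proposition}\label{equality}
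Let $m \ge 2$ and $n \ge 1$, and let $p$ be the smallest prime factor of $m$.
Then
$$\frac{v(m,n-p)}{n2^n} \le \frac vm - \alpha(m,n) \le v(m,n-p).$$
In particular, $\alpha(m,n) = v/m$ if and only if $p > n$.
\end{Proposition}
\Proof
At least $v - m\,v(m,n-p)$ points have all coordinates smaller than $p$.
On these $\sum ix_i \bmod m$ is a proper colouring, since $1,\ldots,p-1$ are
units modulo $m$. This gives the right-hand inequality.

Let $e_i$ be the $i$-th unit vector. For $y \in \Nn^m$ with sum $n-d$, where
$d \ge 1$, the $m$ points $y+de_i$ form a clique $Q(y)$. Each point is in $n$
of these cliques, so a coclique $K$ misses exactly $n(v/m-|K|)$ of them.
Let $z \in \Nn^m$ have sum $n-p$. The points $x \ge z$ form a copy of
$\SR(m,p)$. The number $v(m,p)/m = \frac1p\binom{m+p-1}{p-1}$ is not an
integer, because the binomial coefficient is $1$ modulo $p$. So the same count,
in this copy, shows that $K$ misses some $Q(y)$ with $y \ge z$. A given $y$
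serves at most $\prod (y_i+1) \le 2^n$ vectors $z$, and the left-hand
inequality follows.
\qed

For $n=3$, equality is the case $m \equiv \pm1 \pmod 6$ of \cite{BCHV},
which was derived there from Steiner triple systems.

\section{Boards of fixed dimension}\label{fixedsec}
Fix $m \ge 3$. If the points have weights $w(x)$, the {\em load} of a line is
the sum of the weights on it. We call $w$ a {\em packing} if $w \ge 0$ and all
loads are at most 1. Let $\alpha^*(m,n)$ be the largest total weight of a
packing, so that $\alpha \le \alpha^*$. For $m=3$ this linear program was used
in \cite{BPS}.

Packings with small weights can be rounded to cocliques (cf.~Kahn
\cite{Kahn}). We use the following special case of a theorem of Ehard, Glock
\& Joos \cite[Theorem~1.2]{EGJ}. {\em Fix $r \ge 2$ and $C$, and let
$\Delta \to \infty$. Consider an $r$-uniform hypergraph with at most
$\Delta^C$ edges and maximum degree at most $\Delta$, in which two vertices
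lie in at most one edge. Let at most $\Delta^C$ sets of edges be given, each
of size at least $\Delta^{4/3}$. Then there is a matching that has
$(1+o(1))|X|/\Delta$ edges in each given set $X$.}

\begin{Lemma}\label{round}
Fix $C$ and let $n \to \infty$. Let $w \le C/n$ be a packing, and let at most
$n^C$ sets of points be given. Then the support of $w$ contains a coclique $K$
with $|K \cap X| \ge (1-o(1))w(X)-\sqrt n$ for each given set $X$.
\end{Lemma}
\Proof
Keep each point $x$ independently with probability $nw(x)/C$. By the Chernoff
bound we may assume that each line keeps at most $\Delta = n/C+n^{2/3}$
points, and that each given $X$ with $w(X) \ge \sqrt n$ keeps
$(1+o(1))\Delta w(X)$ points. Apply the theorem above to the hypergraph whose
vertices are the lines and whose edges are the sets of $\binom m2$ lines
through a kept point.
\qed

On a hyperplane $\sum z_i = {\rm const}$ in $\Rr^m$ use the volume
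$dz_1\cdots dz_{m-1}$. Call an integrable function $f \ge 0$ on it
{\em admissible} if $f$ vanishes outside the simplex $z \ge 0$, and
$\int f(z+t(e_j-e_k))\,dt \le 1$ for all $j \ne k$ and almost all $z$.
Let $c_m$ be the supremum of $\int f$ over the admissible functions on
$\sum z_i = 1$. By scaling, the supremum on $\sum z_i = n$ is $c_mn^{m-2}$.

\begin{Theorem}\label{fixed}
For fixed $m \ge 3$ we have $\alpha(m,n) = (c_m+o(1))n^{m-2}$.
Moreover, for $n \ge b := \binom m2$,
\begin{equation}\label{sandwich}
\alpha^*(m,n-b) \le c_mn^{m-2} \le \alpha^*(m,n+b).
\end{equation}
\end{Theorem}
\Proof
Let $B$ be the density (a box spline) of the random vector
$$U = \sum_{j<k} \bigl(t_{jk}e_j+(1-t_{jk})e_k\bigr),$$
where the $t_{jk}$ are independent and uniform in $[0,1]$. This vector is
nonnegative and has sum $b$. Fix $j<k$, let a prime denote deletion of the
coordinates $j,k$, and let $B'$ be the density of $U'$. Almost everywhere
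$$\sum_{t \in \Zz} B(z+t(e_j-e_k)) = \int B(z+t(e_j-e_k))\,dt = B'(z'),
\qquad \sum_{y \in \Zz^{m-2}} B'(z'+y) = 1.$$
(The first identity holds since $U$ has an independent summand that is uniform
on a segment $[e_k,e_j]$. The second holds since the summands for the pairs
$\{i,j\}$ with $i \ne j,k$ make $U'$ uniform modulo $\Zz^{m-2}$.)
Consequently, a packing $w$ of $\SR(m,n-b)$ yields the admissible function
$f(z) = \sum_x w(x)B(z-x)$, and an admissible $f$ on $\sum z_i=n$ yields the
packing $w(x) = \int B(x-z)f(z)\,dz$ of $\SR(m,n+b)$. Both maps preserve the
total weight. This proves (\ref{sandwich}), and with it the upper bound for
$\alpha(m,n)$.

Let $\delta>0$ be small and $h = \lceil \delta n \rceil$. Take an optimal
packing of $\SR(m,n-h)$, and average its translates by the points $y$ of
$\SR(m,h)$. This is a packing of $\SR(m,n)$. For given $x$ the vectors $x-y$
lie on $v(m-1,h)$ parallel lines, so all new weights are at most
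$v(m-1,h)/v(m,h) \le m/h$. By Lemma \ref{round} and (\ref{sandwich}) we get
$\alpha(m,n) \ge (c_m-o(1))(n-h-b)^{m-2}$. Now let $\delta \to 0$.
\qed

By (\ref{sandwich}), one finite linear program gives $c_m$ up to a factor
$1+O(m^3/n)$. By Theorem \ref{uniform} we have
$1/((m-2)!\,c_m) = \log m + \log\log m + O(1)$.

\section{The tetrahedron}
From here on $m=4$. Put $R = \lfloor (n+2)^2/4 \rfloor$.

\begin{Theorem}\label{tetra}
For all sufficiently large $n$ we have $\alpha(4,n) = R-1$ if
$n \equiv 1,3 \pmod 8$, and $\alpha(4,n) = R$ otherwise.
\end{Theorem}

In this section we prove the upper bound, which holds for all $n$, and find a
packing of weight $R$. The next two sections turn the packing into a coclique.

A line is given by two fixed coordinates, say $x_i=a$ and $x_j=b$. Its three
{\em planes} are the {\em coordinate planes} $x_i=a$ and $x_j=b$ and the
{\em section} $x_i+x_j=a+b$. The line meets any other plane of these kinds in
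at most one point. Two lines through the same point have a plane in common.

The sections fall into three {\em families} $x_1+x_j=s$ $(j=2,3,4)$.
A section is a grid, with $s+1$ lines in one direction and $n-s+1$ lines in
the other. Call the lines in the smaller of these two sets {\em long}, and the
others {\em short}. (For $s=n/2$ choose either set.) Thus a line with
$a+b<n/2$ is long. Every point is on three long lines, one for each family,
and each family has $\sum_s (\min(s,n-s)+1) = R$ long lines. A set of points
{\em covers} a line if it meets it.

The {\em class} of a long line is its family together with the parity of $s$,
so that there are six classes. The {\em type} of a point is the vector in
$\Zz^6$ that counts its long lines by class. The three values of $s$ at a
point sum to $2x_1+n$, so there are four types. They are linearly independent,
each class occurs in two of them, and their real span consists of the vectors
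whose three family totals are equal. Call an integral combination of the types
{\em balanced}. Solving for the four coefficients, one sees that an integral
vector is balanced if and only if its family totals have a common value $N$
and its total on the three odd classes is $nN$ modulo 2. A set of long lines is
balanced if its vector of class counts is.

\begin{Lemma}\label{upper}
The set of all long lines is balanced if and only if
$n \not\equiv 1,3 \pmod 8$. We have $\alpha(4,n) \le R$, and
$\alpha(4,n) \le R-1$ if $n \equiv 1,3 \pmod 8$.
\end{Lemma}
\Proof
By the symmetry $s \mapsto n-s$, the sum of $s$ over the long lines of a family
is $nR/2$. So the condition is $3nR/2 \equiv nR \pmod 2$, that is, $4 \mid nR$.
Put $T = \lfloor n/2 \rfloor+1$. If $n=2T-2$ then $nR = 2T^2(T-1)$, and the
condition holds. If $n=2T-1$ then $R=T(T+1)$, and it fails exactly for
$T \equiv 1,2 \pmod 4$.

A coclique $K$ covers a balanced set of long lines, with $|K|$ lines in each
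family. The bounds follow.
\qed

\begin{Lemma}\label{rho}
Let $T = \lfloor n/2 \rfloor+1$. Put $\rho(x) = 1/T$ if all coordinates of $x$
are smaller than $T$, and $\rho(x) = 1/(2T)$ otherwise. Then $\rho$ is a
packing in which each long line has load $1$.
\end{Lemma}
\Proof
A short line has at most $T$ points. A long line has $T+k$ points for some
$k \ge 0$, and its fixed coordinates are smaller than $T$. Precisely $k$ points
at each end have a coordinate at least $T$, so the load is
$(T-k)/T+2k/(2T) = 1$.
\qed

\section{Switchers}
Here we show that balance is the only obstruction: one covered line can be
exchanged for another of the same class by changing a bounded number of rooks.
We assume that $n$ is large. The implied constants in this section are
absolute.

View the long lines as the edges of a 4-partite graph, with a {\em vertex}
$(i,a)$ for each position $i$ and value $a$. A triangle in this graph has
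values with sum at most $3n/4$. So it extends to a unique point, and its edges
are the long lines through that point. On the other hand, let $x$ be a point
with
\begin{equation}\label{star}
x_1+x_2 < n/2, \qquad |x_1-x_2| > |x_3-x_4|.
\end{equation}
Then the long lines through $x$ join the vertex with value $\min(x_1,x_2)$ to
the three other vertices of $x$. We call a point whose long lines form a
$K_{1,3}$ a {\em star}. All four vertices of a star have odd degree in it.

Call a long line {\em moderate} if both its fixed coordinates are at most
$0.38n$. Note that two types alternate along any long line.

\begin{Lemma}\label{moderate}
A long line has $\Omega(n)$ points of each of its two types for which the other
two long lines are moderate.
\end{Lemma}
\Proof
Let the line be $x_1=a$, $x_2=b$ with $a \ge b$. If $a \le 0.38n$, take the
points with $x_3 \le 0.1n$. Otherwise $b<0.12n$, and we take the points with
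$|x_3-x_4| \le 0.1n$. These are stars with centre $(2,b)$, and
$x_3,x_4 \le 0.36n$.
\qed

The next lemma concerns an abstract 4-partite graph. Its edges also fall into
three families, according to the splittings $12|34$, $13|24$, $14|23$ of the
parts. The two replacements in the proof are the splitting and elimination
steps of Keevash \cite{Keevash}, carried out with octahedra.

\begin{Lemma}\label{triangles}
Let $D$ be a $4$-partite graph with nonempty parts and with signs $\pm$ on the
edges. Suppose that all degrees are even, and that the sum of the signs is the
same in the three families. Then one can add new vertices to the parts and find
sets ${\cal T}^+$, ${\cal T}^-$, each consisting of edge-disjoint triangles,
such that

(i) the edges between old vertices in ${\cal T}^\pm$ are exactly the edges of
$D$ of sign $\pm$,

(ii) ${\cal T}^+$ and ${\cal T}^-$ have the same edges at new vertices,

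(iii) each triangle has a new vertex, and distinct triangles of the same sign
have distinct sets of new vertices.
\end{Lemma}
\Proof
We first write $D$ as an integral combination of triangles of the complete
4-partite graph on the old vertices. Adding a triangle preserves the
hypotheses. Choose a base vertex $o_i$ in each part. Modulo triangles, an edge
$xy$ between two other vertices equals $-xo_k-yo_k$ for a suitable $k$. Modulo
triangles and the edges $o_jo_k$, we have $xo_j \equiv -xo_k$ whenever $j,k$
are two of the three parts that do not contain $x$. So these three edges at $x$
are congruent and have order at most~2. Since $x$ has even degree, it can be
eliminated. After subtracting a multiple of one triangle we are left with
$$a(o_1o_2-o_3o_4)+b(o_1o_3-o_2o_4)+c(o_1o_4-o_2o_3),$$
where $a+b+c$ is even. The differences between the three triangles on $o_1$
and the triangle $o_2o_3o_4$ have $(a,b,c) = (1,1,0)$, $(1,0,1)$, $(0,1,1)$.
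These generate all triples with even sum.

Write a triangle as the product of its vertices. An expression
$(x-x')(y-y')(z-z')$ covers each edge with total multiplicity 0. Replace each
term $\pm xyz$ of our combination by
$$\pm\bigl(xyz-(x-x')(y-y')(z-z')\bigr),$$
with new vertices $x',y',z'$ in the parts of $x,y,z$. Now each edge at a new
vertex is in one positive and one negative triangle, and each triangle with two
old vertices has its own new apex. For each pair $x,y$ of old vertices, match
the positive with the negative triangles on $xy$. One triangle is left over if
$xy$ is an edge of $D$, and none otherwise. Replace each matched pair
$xy(z_1-z_2)$ by
$$\bigl(xy-(x-x'')(y-y'')\bigr)(z_1-z_2),$$
with new vertices $x'',y''$ in the parts of $x,y$. Each edge at a new vertex is
still in one triangle of each sign, and (i) and (ii) hold. Triangles with one
new vertex have different apexes, and triangles with two new vertices in common
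share an edge. This gives (iii).
\qed

Suppose that one or two lines are given, called {\em roots}. We say that a
random point is {\em spread} if one of the following holds.

(1) It lies on a fixed root, and takes each value with probability $O(n^{-1})$.

(2) It lies in a fixed coordinate plane of a root, and takes each value with
probability $O(n^{-2})$.

(3) It takes each value with probability $O(n^{-3})$.

\begin{Lemma}\label{switcher}
Let the roots $\ell,\ell'$ be distinct moderate lines of the same class. There
is a random pair of cocliques $P,P'$, consisting of $O(1)$ spread points, such
that $P$ covers $\ell$ but not $\ell'$, $P'$ covers $\ell'$ but not $\ell$, and
otherwise $P$ and $P'$ cover the same long lines.
\end{Lemma}
We call $(P,P')$ a {\em switcher} for $\ell,\ell'$.

\medskip
\Proof
We correct the parities of the degrees with stars, and then apply Lemma
\ref{triangles}. Numerical bounds in this proof are in units of $n/100$. The
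parameters are chosen one after the other, each uniformly from the integers
that satisfy the stated conditions. There will always be $\Omega(n)$ choices.

Take a vertex of value $a \le 38$, say in position 1, and a value
$z \in [16,18]$ of the same parity. Put $t=(z-a)/2$. A {\em link} from $a$ to
$z$ consists of the points
\begin{align*}
p_1 &= (a,\ f,\ g,\ *), & p_2 &= (a+t,\ f-t,\ g,\ *),\\
p_3 &= (a+t,\ f,\ g',\ *), & p_4 &= (z,\ f-t,\ g',\ *),
\end{align*}
where $*$ makes the sum $n$. We choose $f \in [1,2]$ if $a \ge 17$, and
$f \in [30,31]$ otherwise. Then we choose $g$ and $g'$ such that the last two
coordinates of each $p_i$ differ by at most 2. If $a \ge 17$, the first
coordinates are at least 16 and the second ones lie in $[0,13]$. Otherwise the
first coordinates are at most 18 and the second ones at least 21. In both cases
their sums lie in $[17,49]$. So the $p_i$ are stars by (\ref{star}), and all
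their coordinates are at most 43. The vertices $a$ and $z$ occur in one of the
four stars, and all other vertices in two.

To {\em join} two vertices in the same position, with values of the same parity
and at most 38, choose one $z$ and link both vertices to it. In the resulting
eight stars only the two given vertices have odd total degree.

By a {\em hub} we mean a random star $q$ with $q_1 \in [5,6]$,
$q_2 \in [30,31]$ and $|q_3-q_4| \le 2$. Its coordinates are at most 38, and we
can prescribe their parities, provided these sum to $n$ modulo 2. We may assume
that $\ell$ is $x_1=a$, $x_2=b$. If $\ell'$ is $x_3=c$, $x_4=d$, then
$a+b+c+d \equiv n \pmod 2$, since the classes are equal. Choose a hub
$q \equiv (a,b,c,d) \pmod 2$, and join its vertices to the ends of $\ell$ and
$\ell'$. If $\ell'$ is $x_1=a'$, $x_2=b'$, then $a+b \equiv a'+b' \pmod 2$.
Choose hubs $q \equiv (a,b,0,n-a-b)$ and $q' \equiv (a',b',0,n-a-b) \pmod 2$.
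Join $q_1,q_2$ to the ends of $\ell$, join $q_1',q_2'$ to the ends of $\ell'$,
and join $q_3$ to $q_3'$ and $q_4$ to $q_4'$.

Let $S$ consist of the hubs and the points $p_1,p_4$ of all links, and let $S'$
consist of the points $p_2,p_3$. For the moment regard the values of the
vertices as affine forms in the parameters. Differently named vertices in the
same position have different forms, except that the roots may share an end.
No star contains two ends of roots. Two stars share at most one vertex, except
that $p_1,p_2$, and also $p_3,p_4$, share their last two vertices, and these do
not form a long line. Let $D$ be the graph with $\ell$ and the edges of the
stars in $S'$ as positive edges, and $\ell'$ and the edges of the stars in $S$
as negative edges. Its degrees are even. Each star has one edge in each family,
and $\ell,\ell'$ are in the same family. So Lemma \ref{triangles} applies.
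Since $D$ has bounded size, we need only $O(1)$ triangles.

Give the new vertices independent values in $[0,5]$. Then the edges of all
triangles are long, and each triangle becomes a point. Put
$P = S \cup {\cal T}^+$ and $P' = S' \cup {\cal T}^-$.
Two different affine forms take the same value with probability $O(1/n)$.
Condition on the event that this does not happen for any two coordinates in the
same position. Then $P$ and $P'$ cover the long lines as stated.

Suppose that two points of $P$ agree in two positions. The fourth coordinate of
a triangle involves exactly the values of its own new vertices, among the new
ones, and has coefficient $-1$ at each. By (iii) it is not shared with another
point of $P$. So the two points share two vertices. This is impossible for two
stars of $S$ and for two triangles of ${\cal T}^+$. By (i) it is also
impossible for a star and a triangle, since no star of $S$ contains both ends
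of a positive edge. Thus $P$ is a coclique, and in the same way so is $P'$.

The hubs satisfy (3). So do $p_2,p_3,p_4$, because of the choice of $z$, $f$,
and $g$ or $g'$. The point $p_1$ satisfies (2) if its link starts at a root,
and (3) if it starts at a hub. The old vertices of a triangle form a root, an
edge of a star, a single vertex or the empty set, and its new vertices have
independent values. So the triangles are spread as well.
\qed

\section{Covering the long lines}
Call a set of lines {\em $\theta$-sparse} if each plane is a plane of at most
$\theta n$ of them. Such a set $F$ has $O(\theta n^2)$ lines. A given line
meets at most $3\theta n$ other lines of $F$, and the lines of $F$ contain
$O(\theta n^2)$ points of a given plane. It follows that a spread point is on a
line of $F$ other than a root with probability $O(\theta)$. Also, it is in a
given plane with probability $O(1/n)$, unless that is a plane of a root.

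We place configurations by the usual random greedy method.

\begin{Lemma}\label{greedy}
Fix $C \ge 1$, let $n$ be large, and let $F$ be $\theta$-sparse, where
$n^{-1/2} \le \theta \le 1/(40C^2)$. For each $\tau$ in a finite index set,
let there be given a random set $X_\tau$ of at most $C$ points, together with a
set $U_\tau$ of lines through these points. Suppose that

(a) $U_\tau$ meets any given $\theta'$-sparse set with probability at most
$C\theta'$, for all $\theta'>0$,

(b) $\sum_\tau \Pr(X_\tau \text{ meets } \Pi) \le \theta n$ for each plane
$\Pi$.

\noindent
Then there are outcomes for which the $U_\tau$ are disjoint from $F$ and from
each other, and the lines through the points of $\bigcup X_\tau$ form an
$18C\theta$-sparse set.
\end{Lemma}
\Proof
Choose the outcomes in turn, conditioning $U_\tau$ to avoid $F$ and the earlier
sets $U$. Stop if some plane has been met by $3\theta n$ of the sets $X_\tau$.
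Until then the lines through the chosen points are $18C\theta$-sparse, so by
(a) the condition has probability at least $1-19C^2\theta \ge 1/2$. Hence the
number of sets that meet a given plane is dominated by a sum of independent
Bernoulli variables with total mean at most $2\theta n$. By the Chernoff bound
we stop with probability $O(n)e^{-\Omega(\theta n)} = o(1)$.
\qed

By the remarks above, (a) and (b) hold, with $O(\theta)$ in place of $\theta$,
in the following situation: $X_\tau$ consists of $O(1)$ spread points, $U_\tau$
consists of the lines through them other than the roots, and the roots of all
$\tau$, counted with multiplicity, are $\theta$-sparse.

We also need the robust bipartite graphs of Montgomery \cite[Lemma~10.7]{Mont}.
{\em For large $h$ there is a bipartite graph of maximum degree at most $100$,
with sides $I$ and $Y \cup Z$, where $|I|=3h$ and $Y,Z$ are disjoint of size
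$2h$, such that for each $Z' \subseteq Z$ of size $h$ there is a perfect
matching between $I$ and $Y \cup Z'$.}
These graphs are combined with chains of switchers as in M\"uyesser \&
Pokrovskiy \cite{MP}. Step 3 below is an instance of the regularity boosting of
Glock, K\"uhn, Lo \& Osthus \cite{GKLO}. Absorption was applied to the queens
problem by Bowtell \& Keevash \cite{BK}.

\medskip\noindent
{\bf Proof of Theorem \ref{tetra}.}\quad
By Lemma \ref{upper} it suffices to find a coclique that covers all long lines,
or all but one in each family when $n \equiv 1,3 \pmod 8$.

Fix a small $\varepsilon>0$, then a much smaller $\eta>0$, and let
$n \to \infty$. The constants in $O$, $\Omega$ and $\Theta$ do not depend on
$\varepsilon$ or $\eta$. Call a section {\em central} if
$|s-n/2| \le \varepsilon n$, and call its lines and points central too. In
these sections almost all short lines must also be covered, so they need
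separate treatment. A line has $O(\varepsilon n)$ points in central sections
other than its own, and a spread point with noncentral roots is central with
probability $O(\varepsilon)$. We condition all switchers to have no central
points. This at most doubles the probabilities.

\step{Step 1: a reserve.}
Reserve each noncentral line independently with probability $\eta$. By the
Chernoff bound we may assume the following. The reserve is $O(\eta)$-sparse.
Its set $Z_\kappa$ of long lines of class $\kappa$ has size $\Theta(\eta n^2)$.
Each noncentral long line has $\Omega(\eta^5n)$ points of each of its two types
whose five other lines are reserved. In particular, $\Omega(\eta^6n^3)$ points
of each type have all six lines reserved.

If $n \equiv 1,3 \pmod 8$, {\em discard} three noncentral unreserved long
lines, one from each family, with parities chosen such that the remaining long
lines form a balanced set. Otherwise discard nothing.

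\step{Step 2: an absorber.}
Put $r = \lfloor \eta^7n^2 \rfloor$ and $h_\kappa = |Z_\kappa|-2r$. For each
class $\kappa$ choose a set $Y_\kappa$ of $2h_\kappa$ further noncentral lines
of that class. A random choice makes it $O(\eta)$-sparse. Take Montgomery's
graph for $h=h_\kappa$, identify $Y$ with $Y_\kappa$ and a subset of $Z$ with
$Z_\kappa$, and delete the rest of $Z$. Fix a type in which $\kappa$ occurs.

Consider a vertex of $I$, with neighbours $L_1,\ldots,L_d$. On each $L_i$
choose a noncentral point $p_i$ of the fixed type whose other long lines
$A_i,B_i$ are moderate (Lemma \ref{moderate}). Name these lines so that all
$A_i$ have the same class, and hence all $B_i$ too. Next choose switchers for
$A_i,A_{i+1}$ and for $B_i,B_{i+1}$ $(1 \le i<d)$. We make these choices for
all classes and all vertices of $I$ by two applications of Lemma \ref{greedy},
first for the points and then for the switchers. Each point or switcher then
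avoids, apart from its roots, all lines set aside before it and all lines of
the others placed in the same round. Let $F$ consist of the reserve, the
discarded lines, the sets $Y_\kappa$, and all lines through the points used
here. It is $O(\eta)$-sparse and has no central lines.

For any $i$ we can use the rook $p_i$, let the switchers with index $j<i$ cover
$A_j$ and $B_j$, and let those with $j \ge i$ cover $A_{j+1}$ and $B_{j+1}$.
This covers $L_i$ and a set of further long lines that does not depend on $i$.
Choosing $i$ according to a perfect matching, we obtain the following property.

\medskip\noindent
$(*)$ {\em For any choice of $h_\kappa$ lines in each $Z_\kappa$ there is a
coclique that covers only lines of $F$, whose reserved lines are precisely the
chosen ones, and whose other long lines are precisely the long lines of $F$
that are neither reserved nor discarded.}

\medskip\noindent
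In particular, $F$ has equally many long lines in the three families.

\step{Step 3: repairing the packing.}
Call a line {\em free} if it is not in $F$, and a point {\em free} if its six
lines are. A free line has $O(\eta n)$ points that are not free. Start with the
packing $\rho$ of Lemma \ref{rho}, restricted to the free points. We make four
corrections, each of which changes only weights of free points, and these by
$O(\eta/n)$. So the {\em deficit} $e(\ell) = 1-{\rm load}(\ell)$ of a free long
line is $O(\eta)$ throughout.

First consider a central section and a point $x = A \cap B$ in it that is not
free, where $A$ is long and $B$ is short. Choose lines $A'$ (long) and $B'$
(short) of the section at random, subject to the condition that $A \cap B'$,
$A' \cap B$ and $A' \cap B'$ are free and lie in no other central section. At
least half of the pairs qualify. Add $\rho(x)$ at the first two points and
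subtract it at the third, and take the average over $A',B'$. Do this for all
central sections and all such $x$. As there are $O(\eta n)$ such $x$ on each
line of the section, weights change by $O(\eta/n)$. Every central line now has
the same load as under $\rho$. The other corrections use no central points.

Secondly, for each free noncentral long line that is not moderate, distribute
its deficit evenly over the free noncentral points given by Lemma
\ref{moderate}. Now only free noncentral moderate lines have a nonzero deficit.
Let $N_\kappa = \Theta(n^2)$ be the number of such lines in class $\kappa$.

Thirdly, the total deficit of a family is its number of free long lines minus
the total weight, and this is the same for the three families. So the vector of
class totals of $e$ is a real combination of the four types, with coefficients
$O(\eta n^2)$. Distribute each coefficient evenly over the $\Omega(n^3)$ free
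noncentral points of that type with three moderate lines. Now $e$ sums to zero
on each class.

Finally, for each ordered pair of distinct free noncentral moderate lines
$\ell,\ell'$ of the same class $\kappa$, take a switcher $(P,P')$ conditioned
to have only free points, and add
$$\frac{e(\ell)}{N_\kappa}\,\bigl(\Pr(x \in P)-\Pr(x \in P')\bigr)$$
to the weight of each point $x$. Since $e$ sums to zero on the class, the load
of $\ell$ increases by exactly $e(\ell)$. For given $x$ there are $O(n^2)$
pairs with a root through $x$, $O(n^3)$ pairs with $x$ in a coordinate plane of
a root, and $O(n^4)$ pairs in all. By (1)--(3) the probabilities at $x$ sum to
$O(n)$, so the weight of $x$ changes by $O(\eta/n)$.

Call the result $w$. It gives load 1 to each free long line. It is nonnegative
since $\rho \ge 1/(n+2)$. A noncentral short line has at most
$n/2-\varepsilon n+1$ points, so its load is at most
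$1-\varepsilon+O(\eta)<1$. Thus $w$ is a packing.

\step{Step 4: rounding.}
Apply Lemma \ref{round} to $w$ and two kinds of sets. For each plane and each
direction take the union of the free long lines with that plane and direction.
Its weight is the number of these lines. For each central section take its
points that lie in no other central section. This set has weight at least
$n/3$. We get a coclique $K$ of free points. Call a free long line that is not
covered a {\em hole}. The holes are $\delta$-sparse for some $\delta = o(1)$,
and each central section contains at least $n/4$ rooks that lie in no other
central section.

\step{Step 5: the central holes.}
A central section with $k$ holes has $k+|n-2s|$ uncovered short lines. Pair its
holes with $k$ of these, chosen at random and independently for different
sections. A coordinate plane shares at most one line with each section, so its
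expected number of chosen lines is at most
$3\sum_s \delta n/(\delta n+|n-2s|) = o(n)$. By the Chernoff bound we may
assume that the chosen lines are $o(1)$-sparse.

Let $\tau = (A,B)$ be one of the pairs. For a rook $A' \cap B'$ of $K$ in the
same section, call $A \cap B'$ and $A' \cap B$ the {\em new points}. We require
that the rook and the new points lie in no other central section, that the new
points are free, and that no central rook other than $A' \cap B'$ is on a line
with a new point. A line through $A \cap B'$ other than $A,B'$ shares a
coordinate plane with $A$. This plane contains $O(\varepsilon n)$ central
rooks, since it has at most one rook in each section. The same holds for
$A' \cap B$ and $B$. So at least $n/4-O(\varepsilon n) \ge n/5$ rooks qualify.
Choose one of them at random. Let $X_\tau$ consist of the new points and the
rooks of $K$ on lines through them, and let $U_\tau$ consist of the lines
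through the new points other than $A$ and $B$.

The new points are spread, with roots $A$ and $B$. So condition (a) of Lemma
\ref{greedy} holds, and the new points contribute $o(n)$ to the sum in (b). A
line through a rook of $K$ is not a root, and meets $o(n)$ roots. Hence a given
rook is in $X_\tau$ with total probability $o(1)$, summed over $\tau$. A plane
contains $O(n)$ rooks, so (b) holds with $\theta = o(1)$.

Apply the lemma, with the empty set of forbidden lines. Remove from $K$ the
rooks in the sets $X_\tau$, and add the new points. This gives a coclique of
free points. The only central rooks removed are the rooks $A' \cap B'$, and
$A$ and $A'$ are covered by the new points. So no central hole is left, and the
holes are still $o(1)$-sparse.

\step{Step 6: the other holes.}
On each hole choose at random one of the $\Omega(\eta^5n)$ points whose five
other lines are reserved. By Lemma \ref{greedy}, with no forbidden lines, with
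$C$ depending on $\eta$ and with $\theta=o(1)$, we can arrange that no reserved
line is used twice. Add these points. The coclique now covers all free long
lines, and $u_\kappa = o(n^2)$ lines of $Z_\kappa$. It covers no unreserved
line of $F$.

\step{Step 7: absorption.}
Three sets of long lines are balanced: the set of those not discarded, the set
covered so far, and the set covered by any coclique as in $(*)$. Subtract the
class counts of the last two from those of the first. We find that the vector
$(2r-u_\kappa)_\kappa$ is balanced. Since each class occurs in two types, its
four coefficients are integers of size $r+o(n^2)$, and hence positive.

Add that many points of each type to the coclique, one at a time, using only
points with six reserved lines. This is possible: there are
$\Omega(\eta^6n^3)$ such points of each type, and the reserved lines in use
exclude only $O(rn) = O(\eta^7n^3)$ of them. Now exactly $h_\kappa$ lines of
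each $Z_\kappa$ are uncovered. Adding the coclique that $(*)$ provides for
these lines, we cover all long lines that were not discarded.
\qed

\noindent
{\bf Remark.}\quad The upper bounds in Theorems \ref{uniform} and \ref{fixed}
come from fractional coverings by cliques. Hence these theorems also give the
asymptotic value of the Shannon capacity and of the Lov\'asz number of
$\SR(m,n)$. For $m=4$ and large $n \not\equiv 1,3 \pmod 8$ both are equal to
$\lfloor (n+2)^2/4 \rfloor$.

\end{document}
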